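\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,euscript}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\bK}{\mathbb{K}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\scrC}{\EuScript{C}}
\newcommand{\scrD}{\EuScript{D}}
\newcommand{\scrE}{\EuScript{E}}
\newcommand{\scrF}{\EuScript{F}}
\newcommand{\scrL}{\EuScript{L}}
\newcommand{\scrO}{\EuScript{O}}
\newcommand{\scrQ}{\EuScript{Q}}
\newcommand{\Curve}{\mathrm{C}}
\newcommand{\Db}{\mathrm{D}^b}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
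\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\charac}{char}

\title{Double bubbles, flops and the width of a cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Smith and Wemyss identified the category generated by the cores of a double bubble plumbing with the category generated by two floppable curves in a threefold, over a field whose characteristic depends on the plumbing. We give a short proof which treats all plumbings and all fields at once. The $A_\infty$-structure on such a pair of spherical objects is determined by the number of indecomposable objects that can be built from their cone by extensions. On both sides of the mirror, this number counts Jordan blocks.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context}
Two Lagrangian $3$-spheres which meet cleanly along a circle have the same morphism groups as two $(-1,-1)$-curves which meet at a point in a Calabi--Yau threefold. In both cases the Ext quiver is an oriented two-cycle. To compare the categories they generate, one must also compare higher products. Smith and Wemyss \cite{SW} did so by computing these products on each side.

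This paper shows that the computations can be avoided. The higher products are determined by a single invariant, which is visible in the triangulated category and can be read off from the geometry.

\subsection{Constructions}
On the A-side, let $W_k$ be the plumbing of $T^*Q_1$ and $T^*Q_2$, where $Q_1\cong Q_2\cong S^3$, along a circle $Z$ which is unknotted in both spheres. The integer $k\geq0$ records how the two normal bundles of $Z$ are identified: the Morse--Bott surgery of the spheres is $S^1\times S^2$ for $k=0$, and the Lens space $L(k,1)$ otherwise. For a field $\bK$, let $\scrQ_k$ be the subcategory split-generated by $Q_1$ and $Q_2$ in the derived $\bZ$-graded Fukaya category $\mathrm{D}^{\pi}\scrF(W_k;\bK)$.

On the B-side, for $n\in\{1,2,\ldots,\infty\}$ put
\[
R_n=\bK[u,v,x,y]/\bigl(uv-xy(y+x^n)\bigr),\qquad\text{where } x^\infty=0.
\]
Let $Y_n\to\Spec R_n$ be the resolution used in \cite{SW}, obtained by blowing up $(u,y)$ and then $(u/y,x)$. The fibre over the origin consists of two rational curves $\Curve_1$ and $\Curve_2$, and we set
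\[
\scrC_n=\langle\scrO_{\Curve_1}(-1),\scrO_{\Curve_2}(-1)\rangle\subset\Db(\coh Y_n).
\]
In \cite{SW} the case $n=\infty$ carries the label $0$, so we also write $\scrC_0$ for $\scrC_\infty$.

\subsection{Categorical Results}
Let $n(k)$ be the order of vanishing of $(1+x)^k-1\in\bK[x]$ at $x=0$. Thus $n(0)=\infty$. For $k\geq1$, it is $1$ in characteristic zero, and the largest power of $p$ dividing $k$ in characteristic $p$.

\begin{Theorem}[\ref{comparison}]\label{main}
For every field $\bK$ and every $k\geq0$, there is an equivalence $\scrQ_k\simeq\scrC_{n(k)}$. In particular:
\begin{enumerate}
\item over $\bC$, we have $\scrQ_0\simeq\scrC_0$, and $\scrQ_k\simeq\scrC_1$ whenever $k\geq1$;
\item over a field of characteristic $p>0$, we have $\scrQ_p\simeq\scrC_p$.
\end{enumerate}
\end{Theorem}

Parts (1) and (2), the latter for odd $p$, make up \cite[Theorem 1.1]{SW}. We deduce them from a recognition principle. Call a pair of objects $S_1,S_2$ with the above morphism groups, and with a weak form of Calabi--Yau duality, a \emph{two-cycle pair} (Definition~\ref{pair}). Such a pair has a unique non-split extension $S_2\to M\to S_1$. Its \emph{width} is the number of indecomposable objects in the extension closure of $M$.

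\begin{Theorem}[\ref{normal form}]\label{recognition}
Over any field, two-cycle pairs of equal width have quasi-isomorphic endomorphism $A_\infty$-algebras.
\end{Theorem}

The proof is a change of variables in the Koszul dual. It then remains to find two widths. On the A-side, $M$ behaves like the surgery, and we count unipotent representations of its fundamental group. On the B-side, $M$ is a line bundle on $\Curve_1\cup\Curve_2$, and we count modules over $\bK[x]/(x^n)$. The only input from Floer theory is Abouzaid's general cochain model for a clean intersection \cite{Ab}. From \cite{SW} we use only the definitions.

The idea of testing the higher products on the cone is due to Smith and Wemyss, who also observe that its mirror is fat-spherical over $\bK[x]/(x^n)$. Their proof uses surgery cobordisms, cyclic $A_\infty$-structures and the $A_\infty$-structure on the cohomology of $\bZ/p$ on the A-side. On the B-side it uses a tilting bundle, a presentation of a noncommutative resolution and explicit Massey products. None of these is needed here.

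A second route is due to Asplund and Li \cite{AL}, and was extended to longer chains by Xie and Li \cite{XL}. They compute the wrapped Fukaya category by localising a fibrewise wrapped category of a Morse--Bott--Lefschetz fibration, and match it with a relative singularity category. The compact statement then follows by Koszul duality \cite{EL}. Their results hold over any field and say more than ours, so it is the proof of Theorem~\ref{main} that we claim as new, and not its range of validity.

Comparing two sides of a mirror through an algebraic uniqueness theorem goes back to Seidel and Thomas \cite{ST}. In characteristic zero, normal forms such as ours come from cyclic minimal models \cite{KS,VdB}. For complex flops, the contraction algebra is known to determine its derived enhancement \cite{JKM,KLW}, and Theorem~\ref{recognition} is an elementary relative of that fact. The word `width' is borrowed from Reid \cite{Re}.

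\subsection{Corollaries}
The argument sees only the first homology of the surgery, which gives the following.

\begin{Corollary}[\ref{knots}]
Theorem~\ref{main} remains true if $Z$ is knotted in either sphere, or in both.
\end{Corollary}

\subsection*{Conventions}
The field $\bK$ is arbitrary, and triangulated categories come with their usual $A_\infty$ or dg enhancements. We write $\Hom^i(E,F)=\Hom(E,F[i])$, and compose paths from right to left. Signs in the Fukaya category are as in \cite[\S2.2]{SW}, where $HF^*(Q_1,Q_2)$ is the untwisted cohomology of $Z$; see Remark~\ref{signs}.

\section{The two-cycle quiver and its width}

\subsection{Two-cycle pairs}
For an object $M$ of a triangulated category, let $\scrE(M)$ be the smallest full additive subcategory which contains $M$ and is closed under extensions.

\begin{Definition}\label{pair}
Objects $S_1,S_2$ form a \emph{two-cycle pair} if the following hold, for both orderings $\{i,j\}=\{1,2\}$.
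\begin{enumerate}
\item[(T1)] $\Hom^*(S_i,S_i)\cong\bK\oplus\bK[-3]$ and $\Hom^*(S_i,S_j)\cong\bK[-1]\oplus\bK[-2]$.
\item[(T2)] The product $\Hom^{3-m}(S_j,S_i)\otimes\Hom^m(S_i,S_j)\to\Hom^3(S_i,S_i)$ is non-zero for $m=1,2$.
\item[(T3)] Let $M$ be the cone of a non-zero map $S_1[-1]\to S_2$. For each $E\in\scrE(M)$, the $\End(E)$-bimodule $\Hom^3(E,E)$ is isomorphic to the linear dual of $\End(E)=\Hom^0(E,E)$.
\end{enumerate}
The \emph{width} $w\in\{1,2,\ldots,\infty\}$ of the pair is the number of isomorphism classes of indecomposable objects of $\scrE(M)$.
\end{Definition}

\subsection{Encoding by a differential}
Fix a two-cycle pair. We use the standard dictionary between $A_\infty$-algebras, bar constructions and twisted complexes, valid over any field \cite{Ke,LH,Se}.

Let $A$ be a strictly unital minimal model of the endomorphism algebra of $S_1\oplus S_2$, over the ring $A^0=\bK\times\bK$. Products of elements of positive degree have degree at least two, so $A$ is augmented. Its Koszul dual $\Gamma$ is the completed tensor algebra over $A^0$ on the dual of $A^{>0}[1]$. By (T1), this is the completed path algebra of the graded quiver with arrows
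\[
\begin{array}{lll}
a\colon1\to2,& b\colon2\to1&\text{of degree }0,\\
a^*\colon2\to1,\quad& b^*\colon1\to2\quad&\text{of degree }{-1},\\
t_1\colon1\to1,& t_2\colon2\to2&\text{of degree }{-2}.
\end{array}
\]
An arrow $\xi\colon i\to j$ is dual to a basis vector $\xi^\vee$ of $\Hom^{1-|\xi|}(S_i,S_j)$.

The differential $d$ on $\Gamma$ records the products. Regard the $\mu^m$ as operations on $A[1]$. Then the coefficient of $\xi_m\cdots\xi_1$ in $d\xi$ is the coefficient of $\xi^\vee$ in $\mu^m(\xi_m^\vee,\ldots,\xi_1^\vee)$, up to a sign depending only on $|\xi|$. No other signs occur, because none of these paths contains two arrows of odd degree.

A \emph{change of variables} replaces each arrow by a non-zero multiple of itself plus a series of longer paths with the same degree and endpoints. Dually, it replaces $A$ by an $A_\infty$-isomorphic minimal model. We may therefore make such changes freely.

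The element $z=ab+ba$ commutes with $a$ and $b$, and $dz=0$. Let $\Lambda=\bK[[\ell,r]]$ act on $\Gamma$, with $\ell$ and $r$ acting as left and right multiplication by $z$. This action commutes with $d$, and with multiplication by $a$ or $b$ on either side.

\begin{Lemma}\label{first form}
After a change of variables, there are $P\in z\bK[[z]]$ and a unit $\kappa\in\Lambda$ such that
\begin{equation}\label{eq:d}
da^*=P(z)\,b,\qquad db^*=P(z)\,a,\qquad dt_1=a^*a-bb^*,\qquad dt_2=aa^*-\kappa\, b^*b.
\end{equation}
Moreover $\bigl(1-\kappa(z,z)\bigr)P(z)=0$.
\end{Lemma}

\begin{proof}
Every loop of degree $-1$ is obtained by applying a monomial in $\ell,r$ to one of $a^*a$, $bb^*$, $aa^*$, $b^*b$. Hence
\[
dt_1=\alpha\,a^*a-\beta\,bb^*,\qquad dt_2=\gamma\,aa^*-\delta\,b^*b
\]
for some $\alpha,\beta,\gamma,\delta\in\Lambda$, and these are units by (T2). Replacing $t_1$, $t_2$, $b^*$ by $\alpha^{-1}t_1$, $\gamma^{-1}t_2$, $\alpha^{-1}\beta b^*$ gives the last two formulae in \eqref{eq:d}.

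For degree reasons $da^*=P(z)b$ and $db^*=P'(z)a$, and the series $P,P'$ have no constant term since $A$ is minimal. Now $d^2t_1=0$ gives $P=P'$, and $d^2t_2=0$ gives the final assertion.
\end{proof}

\begin{Lemma}\label{width is order}
The category $\scrE(M)$ is equivalent to the category of nilpotent endomorphisms $J$ of finite-dimensional vector spaces which satisfy $P(J)=0$. Hence $w=\ord P$.
\end{Lemma}

\begin{proof}
To a finite-dimensional nilpotent representation $V=(V_1,V_2,a,b)$ of the two-cycle, associate
\[
T(V)=(V_1\otimes S_1)\oplus(V_2\otimes S_2),\qquad \tau=a\otimes a^\vee+b\otimes b^\vee.
\]
The Maurer--Cartan equation for $\tau$ says that $da^*$ and $db^*$ act as zero on $V$. When it holds, $T(V)$ is a twisted complex.

Since $A$ is strictly unital and has no part of negative degree, $\Hom^0(TV,TV')$ is the space of homomorphisms $V\to V'$. A cocycle of degree one from $TV$ to $TV'$ is a pair of maps $V_1\to V_2'$ and $V_2\to V_1'$. It follows that the extensions of $TV$ by $TV'$ are exactly the images under $T$ of the extensions of $V$ by $V'$ which satisfy the relations.

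The object $M$ is $T(\bK,\bK,1,0)$. A nilpotent representation is an iterated extension of copies of $(\bK,\bK,1,0)$ if and only if $a$ is invertible. Using $a$ to identify $V_1$ with $V_2$, we are left with a nilpotent endomorphism $J=b$ subject to $P(J)=0$. The indecomposables are the Jordan blocks of size at most $\ord P$.
\end{proof}

\subsection{The normal form}
The next lemma is the only place where (T3) is used.

\begin{Lemma}\label{diagonal}
We have $\kappa(z,z)=1$.
\end{Lemma}

\begin{proof}
If $P\neq0$, this follows from Lemma~\ref{first form}. Suppose that $P=0$. For $m\geq1$, let $J$ be the nilpotent Jordan block of size $m$, and let $E=T(\bK^m,\bK^m,1,J)\in\scrE(M)$. Let $\ell$ and $r$ act on $H=\End(\bK^m)$ by left and right multiplication by $J$, so that
\[
H\cong\bK^m\otimes(\bK^m)^*\cong\Lambda/(\ell^m,r^m).
\]

The endomorphism complex of $E$ is $H^{\oplus2}$ in degrees $2$ and $3$, and vanishes in higher degrees. The differential between these terms is $\sum\mu(\tau,\ldots,\tau,-,\tau,\ldots,\tau)$. It is therefore computed by substituting $(a,b,a^*,b^*)=(1,J,\varphi,\psi)$ into $dt_1$ and $dt_2$, which gives
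\[
(\varphi,\psi)\longmapsto(\varphi-\ell\psi,\ \varphi-\kappa r\psi).
\]
Thus $\Hom^3(E,E)\cong\Lambda/(\ell^m,r^m,\ell-\kappa r)$. By strict unitality, $\ell$ and $r$ are the left and right actions of $J\in\End(E)$ on this space.

The algebra $\End(E)=\bK[J]$ is commutative of dimension $m$. By (T3), the space $\Hom^3(E,E)$ has dimension $m$, and $\ell=r$ on it. So it is isomorphic to
\[
\bK[[z]]\big/\bigl(z^m,\ (1-\kappa(z,z))z\bigr),
\]
and $z^m$ must divide $(1-\kappa(z,z))z$. This holds for all $m$.
\end{proof}

\begin{Theorem}\label{normal form}
For a two-cycle pair of width $w$, a change of variables brings the differential of $\Gamma$ to the form
\begin{equation}\label{eq:normal}
da^*=z^wb,\qquad db^*=z^wa,\qquad dt_1=a^*a-bb^*,\qquad dt_2=aa^*-b^*b,
\end{equation}
where $z^\infty=0$. In particular, $w$ determines $A$ up to $A_\infty$-isomorphism over $\bK\times\bK$.
\end{Theorem}

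\begin{proof}
Start from \eqref{eq:d}. By Lemma~\ref{diagonal}, $\kappa=1+(\ell-r)h$ for some $h\in\Lambda$. Since $d(at_1b)=r\,aa^*-\ell\,b^*b$, we have
\[
d(rt_2-at_1b)=(\ell-r\kappa)\,b^*b=(\ell-r)(1-rh)\,b^*b.
\]
Replace $t_2$ by
\[
t_2+h(1-rh)^{-1}(rt_2-at_1b).
\]
This adds $(\kappa-1)b^*b$ to $dt_2$ and leaves the other three formulae unchanged, so now $\kappa=1$.

By Lemma~\ref{width is order}, $P=z^w\rho(z)$ for a unit $\rho$. Multiplying $a^*,b^*,t_1,t_2$ on the left by $\rho(z)^{-1}$ gives \eqref{eq:normal}.
\end{proof}

\begin{Remark}
For finite $w$, the only higher products in \eqref{eq:normal} are two operations $\mu^{2w+1}$. When $w+1$ is invertible in $\bK$, this is the completed Ginzburg algebra \cite{Gi} of the potential $(ab)^{w+1}$, up to rescaling. This agrees with \cite[\S3.3]{SW} and with \cite{AL}. The operation written $\mu^{2p-1}$ in \cite[\S2.4]{SW} should accordingly be read as $\mu^{2p+1}$.
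\end{Remark}

\section{Plumbings and their surgeries}

\subsection{The cochain model}
We use the following general result, whose proof is over $\bZ$ and so applies to any $\bK$.

\begin{Theorem}[Abouzaid {\cite[Theorem 1.3 and Appendix A]{Ab}}]\label{Abouzaid}
Let $Q_1,Q_2$ be closed exact Lagrangian branes in a Liouville manifold $W$. Suppose that they meet cleanly along a connected submanifold $Z$, that their relative spin structures agree along $Z$, and that $\omega$ vanishes on $\pi_2(W,Q_1\cup Q_2)$. Use the isomorphism of normal bundles to identify closed tubular neighbourhoods of $Z$ in $Q_1$ and $Q_2$ with a single manifold $N$, and choose triangulations which agree on $N$.

For suitable gradings, the full subcategory of $\scrF(W)$ with objects $Q_1,Q_2$ is quasi-isomorphic to the dg category of simplicial cochains
\[
\hom(Q_i,Q_i)=C^*(Q_i),\quad \hom(Q_1,Q_2)=C^*(N),\quad \hom(Q_2,Q_1)=C^*(N,\partial N),
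\]
in which composition is given by cup product, restriction to $N$ and extension by zero.
\end{Theorem}

This applies to $W_k$, which retracts onto $Q_1\cup Q_2$. Here $N$ is a solid torus.

\begin{Remark}\label{signs}
Agreement of the relative spin structures is the sign convention implicit in the identification $HF^*(Q_1,Q_2)\cong H^*(Z;\bZ)$ of \cite[\S2.2]{SW}. It can always be arranged. The group $H^2(W_k;\bZ/2)\cong\bZ/2$ restricts trivially to both spheres, and changing the background class by its generator twists $H^*(Z)$ by the sign local system. So exactly one background class has the required property. The two Seifert framings of $Z$ differ by $k$, so this is the non-zero class precisely when $k$ is odd.
\end{Remark}

\subsection{The cone}
Put $S_1=Q_1[1]$ and $S_2=Q_2$. Then $M$ is the cone of the morphism $\iota\colon Q_1\to Q_2$ given by $1\in C^0(N)$. Form the spaces
\[
X=Q_1\cup_NQ_2\qquad\text{and}\qquad L=X\setminus\operatorname{int}N.
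\]
The closed orientable $3$-manifold $L$ is the union of the two knot exteriors along $\partial N$. It is diffeomorphic to the Morse--Bott surgery, so $\pi_1(L)\cong\bZ/k\bZ$.

\begin{Lemma}\label{cone}
The dg algebra $\hom(M,M)$ is quasi-isomorphic to $C^*(L)$.
\end{Lemma}

\begin{proof}
In the model of Theorem~\ref{Abouzaid},
\[
\hom(M,M)=\begin{pmatrix}C^*(Q_1)&C^*(N,\partial N)[1]\\ C^*(N)[-1]&C^*(Q_2)\end{pmatrix},
\]
and the differential is the cochain differential plus the commutator with $\iota$. Up to sign, this commutator sends an upper right entry to its two extensions by zero on the diagonal. It sends a diagonal pair $(c_1,c_2)$ to the lower left entry $c_1|_N-c_2|_N$.

Let $\scrD$ consist of the upper triangular matrices whose differential is also upper triangular. By the Leibniz rule it is a dg subalgebra. The condition says that the diagonal entries agree on $N$, so
\[
\scrD=C^*(X)\oplus C^*(N,\partial N)[1].
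\]
The quotient $\hom(M,M)/\scrD$ is, up to shift, the cone of the isomorphism
\[
\bigl(C^*(Q_1)\oplus C^*(Q_2)\bigr)/C^*(X)\longrightarrow C^*(N).
\]
Hence $\scrD\hookrightarrow\hom(M,M)$ is a quasi-isomorphism.

Restricting the diagonal part to $L$ defines a surjection $\scrD\to C^*(L)$. It is multiplicative because the matrices are triangular. It is a chain map because cochains extended by zero from $(N,\partial N)$ vanish on $L$. Its kernel is the cone of the excision isomorphism $C^*(N,\partial N)\to C^*(X,L)$, so it too is a quasi-isomorphism.
\end{proof}

\begin{Proposition}\label{A-side}
The objects $Q_1[1]$ and $Q_2$ form a two-cycle pair of width $n(k)$.
\end{Proposition}

\begin{proof}
The groups $H^*(N)$ and $H^*(N,\partial N)$ are one-dimensional in degrees $0,1$ and $2,3$ respectively, and vanish otherwise. This gives (T1). Condition (T2) is Poincar\'e--Lefschetz duality for $N$, together with the isomorphisms $H^3(N,\partial N)\cong H^3(Q_i)$.

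The algebra $C^*(L)$ is the derived endomorphism algebra of the constant sheaf $\bK_L$. By Lemma~\ref{cone}, the triangulated categories generated by $M$ and by $\bK_L$ are therefore equivalent. Under this equivalence $\scrE(M)$ becomes the category of unipotent local systems $\scrL$ on $L$. Condition (T3) is then Poincar\'e duality for the local system $\mathcal{E}nd(\scrL)$ with its trace pairing.

Finally, the indecomposable unipotent representations of $\bZ/k\bZ$ are the Jordan blocks $1+J$ with $(1+J)^k=1$. There is one of each finite size $m\leq n(k)$.
\end{proof}

\section{Flops and the comparison}

\subsection{Charts}
Fix $n$, write $Y=Y_n$, and put $(g_1,g_2,g_3)=(y,\,x,\,y+x^n)$. The two blowups produce a cover of $Y$ by the three charts
\[
U_i=\Spec\bK[x,y,u_i,v_i]/(u_iv_i-g_i),\qquad i=1,2,3.
\]
They are glued by $v_1u_2=1$ and $v_2u_3=1$, with $u_1=u$ and $v_3=v$. Each chart is an affine space, with co-ordinates $(u_1,v_1,x)$, $(u_2,v_2,y)$ and $(u_3,v_3,x)$ respectively. The curves are
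\[
\Curve_1=\{u_1=x=0\}\cup\{v_2=y=0\},\qquad \Curve_2=\{u_2=y=0\}\cup\{v_3=x=0\}.
\]
Their union $\Curve$ is a nodal curve with $H^0(\scrO_\Curve)=\bK$ and $H^1(\scrO_\Curve)=0$.

\begin{Lemma}\label{B pair}
The sheaves $S_i=\scrO_{\Curve_i}(-1)$ form a two-cycle pair.
\end{Lemma}

\begin{proof}
The transition formulae $(y,v_2)=v_1\cdot(u_1,x)$ and $(x,v_3)=v_2\cdot(u_2,g_3)$ show that both curves have normal bundle $\scrO(-1)^{\oplus2}$. The local Ext sheaves of $S_i$ with itself are thus $\scrO$, $\scrO(-1)^{\oplus2}$ and $\scrO(-2)$, and so $\Ext^*(S_i,S_i)=\bK\oplus\bK[-3]$.

The curves meet only in $U_2$, where they are two co-ordinate axes. Hence $\Ext^*(S_1,S_2)$ is the Koszul cohomology of $(v_2,y)$ acting on $\bK[u_2,v_2,y]/(u_2,y)$, namely $\bK[-1]\oplus\bK[-2]$. The same calculation applies to $\Ext^*(S_2,S_1)$, which proves (T1).

The forms $dx\wedge dy\wedge du_i/u_i$ are regular and nowhere zero on $U_i$, and agree on overlaps. So $\omega_Y$ is trivial, and both (T2) and (T3) are instances of Serre duality for sheaves with proper support.
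\end{proof}

\subsection{Computing the width}
Consider the closed divisors $G_1=\{v_1=0\}\subset U_1$ and $G_3=\{u_3=0\}\subset U_3$ in $Y$. Each meets $\Curve$ transversely in one point, which lies on $\Curve_1$ for $G_1$ and on $\Curve_2$ for $G_3$. The sequence
\[
0\to\scrO_{\Curve_2}(-1)\to\scrO_\Curve(-G_1)\to\scrO_{\Curve_1}(-1)\to0
\]
does not split, since its middle term is a line bundle on $\Curve$. Hence $M=\scrO_\Curve(-G_1)$, and tensoring with $\scrO_Y(G_1)$ identifies $\scrE(M)$ with $\scrE(\scrO_\Curve)\subset\coh Y$.

\begin{Proposition}\label{B-side}
Set $B=\bK[x]/(x^n)$. The category $\scrE(\scrO_\Curve)$ is equivalent to the category of finite-dimensional $B$-modules on which $x$ is nilpotent. Hence the pair $S_1,S_2$ has width $n$.
\end{Proposition}

\begin{proof}
For $i=1,3$ let $D_i=\operatorname{div}(g_i)-G_i$. These divisors are effective: in the three charts, $D_1$ has equations $u_1,g_1,g_1$ and $D_3$ has equations $g_3,g_3,v_3$. The scheme $\Sigma=D_1\cap D_3$ therefore has co-ordinate rings
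\[
B[v_1],\qquad B[u_2,v_2]/(u_2v_2-x),\qquad B[u_3].
\]
All three are free over $B$. So $\Sigma$ is flat over $\Spec B$, and its fibre over $x=0$ is $\Curve$. Consequently $V\mapsto\scrO_\Sigma\otimes_BV$ is an exact functor from our category of modules to $\scrE(\scrO_\Curve)$.

We claim that every $E\in\scrE(\scrO_\Curve)$ is an $\scrO_\Sigma$-module. Indeed,
\[
\Hom(\scrO_\Curve,\scrO_\Curve(D_i))\cong H^0(\scrO_\Curve(-G_i))=0,
\]
and $E$ is filtered by copies of $\scrO_\Curve$, so $\Hom(E,E(D_i))=0$. In particular the map $E\to E(D_i)$ given by the equation of $D_i$ is zero. This holds for $i=1,3$, proving the claim.

Thus $H^0(E)$ is a finite-dimensional $B$-module on which $x$ is nilpotent. The functor $H^0$ is exact on $\scrE(\scrO_\Curve)$ because $H^1(\scrO_\Curve)=0$. The natural maps
\[
V\to H^0(\scrO_\Sigma\otimes_BV)\qquad\text{and}\qquad\scrO_\Sigma\otimes_BH^0(E)\to E
\]
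are isomorphisms for $V=\bK$ and $E=\scrO_\Curve$, and hence in general by the five lemma. This gives the equivalence. The indecomposable modules are the $\bK[x]/(x^m)$ with $m\leq n$ finite.
\end{proof}

\subsection{The categories \texorpdfstring{$\scrQ_k$ and $\scrC_n$}{Qk and Cn}}
We can now prove Theorem~\ref{main}.

\begin{Corollary}\label{comparison}
For every field $\bK$ and every $k\geq0$, there is an equivalence $\scrQ_k\simeq\scrC_{n(k)}$ which takes $Q_1[1]$ to $\scrO_{\Curve_1}(-1)$ and $Q_2$ to $\scrO_{\Curve_2}(-1)$.
\end{Corollary}

\begin{proof}
By Proposition~\ref{A-side}, Lemma~\ref{B pair} and Proposition~\ref{B-side}, both generating pairs are two-cycle pairs of width $n(k)$. By Theorem~\ref{normal form}, their endomorphism $A_\infty$-algebras are quasi-isomorphic over $\bK\times\bK$. Hence their triangulated hulls are equivalent, and so are the split-closures of those hulls.

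It makes no difference which of the two is meant by $\scrC_n$. The sheaves $S_1,S_2$ have only scalar endomorphisms and no maps between them, so their iterated extensions form an abelian subcategory of $\coh Y$ closed under summands. The triangulated hull consists of the complexes with cohomology in this subcategory, and is therefore already split-closed.
\end{proof}

\begin{Corollary}\label{knots}
Plumb two $3$-spheres along arbitrary knots, with Seifert framings differing by $k$. Then the cores split-generate a category equivalent to $\scrC_{n(k)}$.
\end{Corollary}

\begin{proof}
Unknottedness was used only to identify the unipotent representations of $\pi_1(L)$ in Proposition~\ref{A-side}. In general, Mayer--Vietoris gives $H_1(L;\bZ)\cong\bZ/k\bZ$. The image of a unipotent representation is a nilpotent group, and a nilpotent group with cyclic abelianisation is cyclic. So every such representation factors through $H_1(L;\bZ)$, and the width is again $n(k)$.
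\end{proof}

\end{document}
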